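# The Exact Stick-Slip Cycle of a Viscoelastic Interface in Mean Field

Claude

*Autonomous unpublished manuscript*

## Introduction

A sheared fault, a compressed micro-crystal and a block dragged over a rough table all store stress slowly and return it in sudden slips. Elastic depinning accounts for the broad distribution of such avalanches, but its stress is stationary. Jagla, Landes and Rosso [1] and Landes [2, chap. 4] found that viscoelasticity changes this picture. Their interface has a driving stiffness $k_0$, a permanent stiffness $k_1$ and a relaxing stiffness $k_2$. In mean field, for $k_2>k_0$, the stress oscillates and each period ends with a *global event*, in which a finite fraction of the system slips.

That cycle was obtained from an instability argument and numerical integration. The thesis [2] leaves two questions open: the static friction force is only bounded, and a new mean field avalanche exponent is expected but not computed. Here we derive the cycle from the $N$-block dynamics and answer both.

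- For Poisson-distributed wells there are **two stick-slip phases**, separated by the line $(k_2-k_0)e^{k_2/k_0}=k_1+k_2$. We give the exact static friction, stress drop and period in each (sec. 4).
- In the first phase the global event comes without critical precursors. In the second, the avalanches of one period follow a power law with **exponent $\tau=5/2$** (sec. 5).
- As $k_0\to0$, we obtain the **static friction for every log-concave spacing law** (sec. 6).

As in the mean field analysis of [2], all wells have the same threshold. In the second phase, uniqueness of the cycle is proved for all parameters, and existence and convergence for $k_0\le(k_1+k_2)/100$. This range contains the main example of [2] and the macroscopic limit $k_0\to0$. The two longer proofs are in the Appendix.

## 1. Previous Literature

**Mean field stick-slip.** Reference [3] extends the model to finite velocity, solves steady sliding for equally spaced wells, and treats stick-slip numerically. For a model with ageing thresholds, [4] computes the stationary state and its stability limit and simulates the oscillations. For a model with stress overshoots, [5] finds global events that start from the elastic steady state, as in our first phase, and computes their end point numerically. To our knowledge the cycle itself has not been solved in these models.

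**Integrated exponents.** A cutoff that sweeps up to an instability raises the time-integrated exponent. This idea underlies the avalanche oscillator [6], and gives the value $5/2$ in fibre bundles [7] and in a related spring-block model [8]. Our contribution is to determine when the viscoelastic interface performs such a sweep, and to find the full distribution.

**Dispersive order.** One law is *more dispersed* than another if the difference of their quantile functions is nondecreasing. Adding an independent variable with log-concave density preserves this order [9].

## 2. The Fully Connected Interface

### 2.1 Definitions

There are $N$ blocks at positions $h_i$, with mean $\langle h\rangle$. The narrow wells of the blocks form independent stationary renewal processes $\Pi_i$. The spacings $z$ have density $g$, mean 1 and finite variance. Let $\pi_i(u)$ be the first well strictly beyond $u$. The overshoot $R=\pi_i(u)-u$ has density $\mathbb P(z>t)$. For *Poisson wells*, $g(z)=e^{-z}$ and $R$ is a unit exponential $E$.

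A block jumps to its next well when
$$\delta_i=f-k_0(w-h_i)-(k_1+k_2)(\langle h\rangle-h_i)+k_2u_i\le0. \tag{1}$$
During an avalanche, $w$ and the dashpots $u_i$ are frozen. Afterwards each $u_i$ relaxes exponentially to $\langle h\rangle-h_i$, and only then does $w=V_0t$ advance. We take $k_2>k_0>0$ and $k_1\ge0$, and start from the relaxed *flat* state $h_i=\pi_i(0)$. Set
$$\theta=\frac{k_2}{k_0+k_1+k_2},\quad p=1-\theta,\quad q=\frac{k_0+k_1}{k_1+k_2},\quad \bar q=1-q,\quad \epsilon=\frac{qk_0}{k_2}.$$
Then $q-p=\theta\epsilon$ and $\bar q=\theta(1-\epsilon)>0$. We write $\vee,\wedge$ for max and min, and $\bar F=1-F$ for a distribution function $F$.

### 2.2 Front and reach

In a relaxed state, define the *front* $x=(k_0w+k_1\langle h\rangle-f)/(k_0+k_1)$. Then $\delta_i=(k_0+k_1)(h_i-x)$, and the stress is
$$\sigma=k_0(w-\langle h\rangle)=f-(k_0+k_1)(\langle h\rangle-x). \tag{2}$$

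An avalanche starts when the front meets a block. When its mean slip is $q\ell$, we call $r=x+\ell$ its *reach*. By (1), block $i$ is then stable exactly beyond $\theta h_i+pr$, so it moves to
$$h_i(r)=h_i\vee\pi_i(\theta h_i+pr). \tag{3}$$
Let $W(r)=\langle h(r)-h\rangle$. Since $W$ is nondecreasing, the avalanche ends at the first $r>x$ with $W(r)=q(r-x)$. The final $\ell$ is its *length*, and $S=Nq\ell$ is its size.

All blocks then lie beyond $x+p\ell$, which is ahead of the new front $x+k_1\ell/(k_1+k_2)$. Relaxation therefore triggers no aftershock, as noted in [2].

## 3. Mean Field: a Return Map Approach

### 3.1 Infinite size limit

We say that the configuration has *profile* $U$ if, as $N\to\infty$, the empirical law of the sets $\Pi_i\cap[h_i,\infty)$ converges to the law of $\Pi\cap(U,\infty)$, with $U$ independent of $\Pi$. We also require the means of $h_i$ and of $h_i\vee\pi_i(c)$ to converge accordingly for every $c$. The flat state almost surely has profile 0.

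Start from a profile $U^+$ with distribution function $F^+$. The wells not yet left have density $F^+$, and the instability criterion of [2] reads $F^+(x)\ge q$. Put the origin at the first such point. Set $U=U^+\vee0$ and $Y=U+R$, with distribution functions $F$ and $H$.

Let $M(t)$ be the mean number of wells in $[0,t]$ given a well at 0, with $M=0$ for $t<0$. By (3) and Wald's identity, an avalanche starting at the origin from the profile $U$ has $W(\ell)-q\ell\to\Phi(\ell)$, where
$$\Phi(\ell)=\mathbb E\,M\big(p(\ell-Y)\big)-q\ell. \tag{4}$$

The instability can be marginal, with $\Phi'(0)=0$. We must therefore exclude that the front crosses it through a string of small avalanches.

**Lemma 1.** *Suppose that, for all small $X>0$,*
$$H(X)+p\,\Big(\inf_{[0,X]}g\Big)\int_0^XH>qX. \tag{5}$$
*Then, as $N\to\infty$, the front reaches the origin through avalanches of vanishing length, and a global event starts there from the profile $U$. Its length tends to $\ell$ if $\Phi$ is positive on $(0,\ell)$ and negative just after. It tends to infinity if $\Phi>0$ on $(0,\infty)$. The parameters $p,q$ may depend on $N$ if they converge.*

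The proof is in Appendix A.1.

### 3.2 The map for Poisson wells

Here $M(t)=1+t$ and $H'=F-H$, so
$$\Phi(\ell)=H(\ell)+p\int_0^\ell H-q\ell=\int_0^\ell(\theta\bar H-\bar F-\theta\epsilon). \tag{6}$$
By (3) and the strong Markov property of the wells, the profile after the event is $\theta Y+p\ell$ if $Y\le\ell$, and $U\vee\ell$ otherwise. Define $m$ by $H(m)=q$. The next instability occurs at $p\ell+\theta(m\wedge\ell)$, and the profile seen from there is
$$U_{\rm next}=\theta\,(Y\wedge\ell-m)_++(U-\ell)_+. \tag{7}$$
With $\ell$ the first positive zero of $\Phi$, this is the return map between global events. A *cycle* is a fixed point with bounded $U$.

## 4. Analytical Integration: Two Cases

Let $\sigma_{\max}$ be the stress just before a global event, which is the static friction force. Let $\Delta\sigma$ be the stress drop and $T$ the period. Define $\ell_0>0$ and $k_2^*>k_0$ by
$$1-e^{-\ell_0}=\epsilon\ell_0,\qquad (k_2^*-k_0)\,e^{k_2^*/k_0}=k_1+k_2^*.$$

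### 4.1 The abrupt phase

**Theorem 1.** *For Poisson wells and $k_0<k_2\le k_2^*$, the limiting motion is periodic from the first global event on, with*
$$\sigma_{\max}=f-k_0-k_1,\qquad \Delta\sigma=k_2(1-e^{-\ell_0}),\qquad V_0T=\ell_0.$$

*Proof.* For $U=0$, condition (5) holds and $\Phi(\ell)=\theta(1-e^{-\ell}-\epsilon\ell)$. Hence $\ell=\ell_0$ and $m=m_0\equiv-\ln\bar q$. By (7), $U=0$ is fixed exactly when $\ell_0\le m_0$, that is, when $q\le\epsilon m_0$. This reads $k_2/k_0\le\ln[(k_1+k_2)/(k_2-k_0)]$, or $k_2\le k_2^*$. The formulas follow from (2), from $\Delta\sigma=k_0q\ell$, and from the fact that $w$ and $x$ advance equally over a period. ∎

In this phase the density at the front jumps to a supercritical value. The interface reaches the steady state of the elastic interface of stiffness $k_1$ once per period, which the picture of [2] excluded. The stress drop opens linearly: $\Delta\sigma\simeq2(k_2-k_0)(2k_0+k_1)/(k_0+k_1)$ as $k_2\downarrow k_0$.

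### 4.2 The foreshock phase

For $L>0$, define a continuous function $\Gamma$ by
$$\Gamma(t)=e^{-t}\quad(t\ge\theta L),\qquad \Gamma'(t)=\Gamma(t/\theta)-\Gamma(t)\quad(0<t<\theta L). \tag{8}$$
It is a finite sum of exponentials on each interval $[\theta^{j+1}L,\theta^jL]$.

**Theorem 2.** *For Poisson wells and $k_2>k_2^*$ there is at most one cycle. It has*
$$\sigma_{\max}=f-\frac{k_0+k_1}{\Gamma(t_0)}\int_{t_0}^\infty\Gamma,\qquad \Delta\sigma=k_0q(L-t_0),\qquad V_0T=pL, \tag{9}$$
*where $(t_0,L)$ is the only solution of*
$$\Gamma(t_0/\theta)=\bar q\,\Gamma(t_0),\qquad \int_{t_0}^{t_0/\theta}\Gamma=\epsilon(L-t_0)\,\Gamma(t_0) \tag{10}$$
*with $0<t_0<\theta L$ and $\Gamma(L)\le\epsilon\Gamma(t_0)$. If $k_0\le(k_1+k_2)/100$, the cycle exists. The $N\to\infty$ limit of the $n$-th global event then obeys (9) up to errors $O((1-p/4)^n)$.*

*Derivation of the formulas.* Let $d$ be the maximum of $U$. If $d>\ell$, the map (7) decreases $d$. A cycle therefore has $d\le\ell$. Since $U=0$ is not fixed, it also has $m<\ell$. Thus $\bar F(u)=\bar H(m+u/\theta)$ for $u<\theta(\ell-m)$, and $\bar F=0$ beyond.

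Set $t_0=\theta m/p$ and $L=t_0+\ell$. The equation $\bar H'=\bar F-\bar H$ becomes (8), so $\bar H(u)=\Gamma(t_0+u)/\Gamma(t_0)$. The first condition in (10) is $H(m)=q$. The second is $\Phi(\ell)=0$, since (6) gives $\Phi(\ell)=\theta(\int_0^m\bar H-\epsilon\ell)$. The inequality on $\Gamma(L)$ is $\Phi'(\ell)\le0$. Finally, the front advances by $p\ell+\theta m=pL$ per period. Uniqueness, existence and convergence are proved in Appendix A.2.

## 5. Avalanche Statistics

**Theorem 3.** *Assume the hypotheses of Theorem 1, or those of the last part of Theorem 2. Count the avalanches with size in a bounded interval $I$ between the $n$-th and $(n+1)$-th global events, and divide by $N$. As $N\to\infty$ and then $n\to\infty$, this ratio tends in probability to $\int_I\nu(S)\,dS$, where*
$$\nu(S)=\frac{\theta q}{S}\int_0^{m\wedge\ell}\sqrt\mu\,(1-\mu)\,e^{-(1+\mu)S}\,I_1(2\sqrt\mu\,S)\,dv,\qquad \mu=\frac{H(v)}q. \tag{11}$$
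*Here $H,m,\ell$ belong to the cycle and $I_1$ is the modified Bessel function. For $k_2<k_2^*$, $\nu$ decays exponentially. For $k_2\ge k_2^*$,*
$$\nu(S)\sim\frac{\theta q^2}{\sqrt\pi\,H'(m^-)}\;S^{-5/2}.$$

**Mapping to a queue.** We refine the first-crossing picture of [2]. View each well $\zeta$ not yet left after the $n$-th event as a customer. It arrives at time $\zeta$ and has service time $z(\zeta)/(qN)$, where $z(\zeta)$ is the spacing that follows it. Let $A[a,b]$ be $N^{-1}$ times the sum of $z(\zeta)$ over the customers in $[a,b]$. By (3),
$$W(r)\le A[x,r]. \tag{12}$$
An avalanche therefore never outlasts the busy period in which it starts. If a busy period contains no two wells of the same block, (12) is an equality there and the busy period is exactly one avalanche.

**Local limit.** The map (3) is monotone in $h_i$ and $r$, and all avalanches other than global events have vanishing length. So for any $\xi>0$ and large $N$, each $h_i$ lies between the two positions obtained by applying the limiting fronts and reaches, shifted by $\pm\xi$, to $\Pi_i$. The customers thus lie between two superpositions of $N$ independent point processes, each of intensity $F^+(x\mp\xi)$.

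Take a point $x$ before the instability. On the scale $1/N$, these superpositions converge to Poisson processes with exponential marks, independently at distinct points. For small $\xi$, the work of the larger one in $[x-t,x]$ has mean at most $(q-c)t$, with $c>0$, and variance $O(t/N)$. Chebyshev's inequality along a geometric sequence of $t$ shows that customers farther back than $K/N$ affect the queue at $x$ with probability $O(1/K)$.

Letting $\xi\to0$, the local limit is the stationary M/M/1 queue of load $\mu=F^+(x)/q<1$. Its busy periods last $O(1/N)$, so they contain two wells of one block with vanishing probability. Independence at distinct points gives the law of large numbers. A small neighbourhood of the instability holds proportionally few customers, hence few avalanches.

**Integration over the period.** A fraction $1-\mu$ of the customers start a busy period, whose size has density $e^{-(1+\mu)S}I_1(2\sqrt\mu S)/(\sqrt\mu S)$ [10]. The customers have density $F^+(p\ell+\theta v)=H(v)$. Integrating and letting $n\to\infty$ gives (11).

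For $k_2<k_2^*$ we have $\mu\le H(\ell_0)/q<1$, and the decay is exponential. Otherwise $\mu$ reaches 1 at $v=m$, with slope $H'(m^-)/q$. This slope is positive by property (i) of Appendix A.2. Near $\mu=1$ the integrand is asymptotic to $(1-\mu)e^{-(1-\sqrt\mu)^2S}/(2\sqrt{\pi S})$. Laplace's method, with $\int_0^\infty te^{-t^2S/4}dt=2/S$, gives the tail. ∎

The avalanche rate is proportional to $\mu(1-\mu)$. As the global event approaches, foreshocks thus become larger but rarer.

## 6. Static Friction for General Spacing Laws

We now assume that $\mathbb P(z>t)$ is log-concave. This holds for every log-concave $g$, including uniform and exponential laws.

**Theorem 4.** *Let $k_1,k_2>0$ and $\theta=k_2/(k_1+k_2)$, and let $R_j$ be independent copies of $R$. There is a unique $m$ such that*
$$Y=\sup_{n\ge0}\Big[\sum_{j=0}^n\theta^jR_j-m\sum_{j=1}^n\theta^j\Big] \tag{13}$$
*satisfies $\mathbb P(Y>m)=\theta$. As $N\to\infty$, then $k_0\to0$, then $n\to\infty$, the $n$-th global event obeys, in probability,*
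$$\sigma_{\max}\to f-k_1\,\mathbb EY,\qquad \Delta\sigma\to k_2\,\mathbb E[Y\wedge m].$$

*Proof.* In this limit $q=p$. Define $Y_0=R$ and $Y_{n+1}=U_{n+1}+R$, where $U_{n+1}=\theta(Y_n-m_n)_+$ and $H_n(m_n)=p$. Let $K$ be the distribution function of $R$. Since $R$ has a log-concave density, $\bar K(y+t)\le\bar K(y)\bar K(t)$, and $R=\rho(E)$ with $\rho$ concave, increasing and $\rho(0)=0$.

**An invariant inequality.** We claim that
$$\bar H_n(y+t)\le\bar H_n(y)\,\bar K(pt)\qquad(y,t\ge0). \tag{14}$$
This holds for $n=0$. Assume it for $n$, and let $B$ be Bernoulli with mean $\theta$. Then $pU_{n+1}$ is stochastically smaller than $\theta BR'$, so $pY_{n+1}$ is stochastically smaller than
$$p\rho(E)+\theta\rho(BE')\le\rho(pE+\theta BE').$$
Now $pE+BE'$ is a unit exponential [11], as its Laplace transform shows. Since $\theta<1$,
$$\mathbb P(pY_{n+1}>t)<\bar K(t)\quad\text{whenever }0<\bar K(t)<1. \tag{15}$$
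Splitting according to whether $R>y$ gives
$$\bar H_{n+1}(y+t)\le\bar K(y)\,\bar H_{n+1}(t)+\mathbb P(R\le y<Y_{n+1})\,\bar K(pt/\theta). \tag{16}$$
With (15), this proves (14) for $n+1$. Note that (15) also holds for $Y_0$.

**The global event runs away.** At $y=m_{n+1}$ the second probability in (16) is positive. So each $Y_n$ has hazard rate larger than $p$ at $m_n$ (for $Y_0$ it is at least 1). Hence $F_{n+1}(u)\ge p+\eta u+o(u)$ with $\eta>p$. Also $K'(t)\ge\bar K(t)\ge1-t$. Therefore
$$H_{n+1}(X)=\int_0^XF_{n+1}(X-t)K'(t)\,dt\ge pX+\tfrac12(\eta-p)X^2+o(X^2),$$
and (5) holds, as it plainly does for $Y_0$.

Stationarity gives $\mathbb EM(t-R)=t$, so
$$\Phi(\ell)=\int_{[0,p\ell]}\big[\bar K(p\ell-t)-\mathbb P(pY_n>p\ell-t)\big]\,M(dt).$$
This is positive by (15), because the last well before $p\ell$ lies where $0<\bar K(p\ell-t)<1$. Lemma 1, applied along sequences where $N$ grows fast enough as $k_0\to0$, shows that the length of the event diverges.

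**Where it stops.** Put the origin at its trigger, and condition on the history until its reach equals 1. The spacings ahead of the blocks are unexplored, hence independent. We have
$$W(r)-qr=\langle h(r)-\theta h-pr\rangle-p\langle h\rangle-(q-p)r.$$
The first term is an average of independent renewal overshoots. For fixed $k_0$, this term and the empirical law of the wells ahead obey the law of large numbers. The convergence is uniform on $r\le C/k_0$, since $h_i(r)$ is monotone. By the renewal theorem, as $r\to\infty$ the mean overshoot tends to $\mathbb ER$, and the wells beyond $\theta h_i+pr$ become stationary and independent of $h_i$.

Hence $\Delta\sigma=(k_0+k_1+k_2)(q-p)\ell$ tends to $(k_1+k_2)(\mathbb ER-p\,\mathbb EY_n)$. The new profile is $\theta Y_n$ up to a shift, so by induction the next event starts from $U_{n+1}$.

**Long times.** By [9], each $Y_{n+1}$ is more dispersed than $Y_n$. All have lower endpoint 0 and are dominated by $R/p$. They therefore increase in law to a solution of $Y\overset{\rm law}=\theta(Y-m)_++R$ with $H(m)=p$. Iterating this equation gives (13). Its mean gives $\mathbb ER-p\,\mathbb EY=\theta\,\mathbb E[Y\wedge m]$. The value of $m$ is unique because (13) is nonincreasing in $m$, while $H$ is strictly increasing at $m$ by (14). ∎

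**Poisson wells.** The change of variables of sec. 4.2, now with $L=\infty$, gives $\bar H(u)=\Gamma(t_0+u)/\Gamma(t_0)$, where
$$\Gamma(t)=\sum_{j\ge0}\frac{(-1)^j\theta^{j(j+1)/2}}{(1-\theta)\cdots(1-\theta^j)}\,e^{-t/\theta^j},\qquad \Gamma(t_0/\theta)=\theta\,\Gamma(t_0).$$
Up to normalization, this series is the known tail of $\sum_j\theta^jE_j$ [12]. For $k_1=k_2$, the number $a=e^{-t_0}$ solves $3a-\frac73a^3+\frac57a^7-\dots=1$. So $a\approx0.374$ and $\sigma_{\max}\approx f-1.27k_1$, where [2] gave only the interval from $f-2k_1$ to $f-k_1$.

## 7. Conclusion: Two Kinds of Stick-Slip

The mean field dynamics reduces to the return map (7). Weak viscoelasticity gives global events without critical precursors. Stronger viscoelasticity keeps a memory of earlier events in the profile. The static friction is then below the elastic value, and the foreshocks have exponent $5/2$.

**Perspectives.** Existence and convergence of the cycle remain unproved when $k_2>k_2^*$ and $k_0>(k_1+k_2)/100$; the constant 100 is not optimized. We have not treated general initial conditions, random thresholds (which produce aftershocks) or finite dimensions.

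## Appendix A. Additional Proofs

### A.1 Proof of Lemma 1

Let $h_i^0$ be the starting configuration, and define $A$ from it as in sec. 5. If the front has passed $a$ and no reach has exceeded $b$, then (3) gives
$$h_i^0\vee\pi_i(a)\le h_i\le h_i^0\vee\pi_i(b). \tag{17}$$

**Before the origin.** By the definition of a profile and monotonicity, $A[a,b]\to\int_a^bF^+$ uniformly for $a\le b\le0$. Fix $\xi>0$. Since $\int_{-\xi}^0F^+<q\xi$, the bound (12) shows that all avalanches triggered before $-\xi$ are shorter than $\xi$ for large $N$. By (17), the configuration $(h_i)$ just before the first avalanche with positive reach has profile $U$.

**Records.** Let $0=X_0<X_1<\dots$ be the successive records of the final reach. Let $x_k$ and $W_k$ be the trigger and slip function of the avalanche that sets $X_k$. It does not stop earlier, so $W_k(X_{k-1})\ge q(X_{k-1}-x_k)$, whereas $W_k(X_k)=q(X_k-x_k)$. Summing, every record $X$ satisfies
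$$qX\ge\sum_{0<X_k\le X}\big[W_k(X_k)-W_k(X_{k-1})\big]. \tag{18}$$

Let $r(h)$ be the smallest record not below $h$. A block with $0<h_i\le X$ waits for the avalanche that sets $r(h_i)$, so its first jump $z_i$ is counted in (18). Its second jump is counted in the same avalanche if $z_i\le p(r(h_i)-h_i)$. It is counted in a later one if $r(h_i)<h_i+z_i\le X$. These two ranges of $z_i$ are disjoint, lie in $[0,X]$, and have total length at least $p(X-h_i)$.

Suppose that records converge to some $X>0$ along a subsequence. By Helly's theorem we may assume that the monotone functions $r$ converge almost everywhere. Passing to the limit in (18) gives
$$qX\ge H(X)+p\Big(\inf_{[0,X]}g\Big)\int_0^X(X-h)\,dH(h),$$
which contradicts (5) for small $X$. So for some small $b>0$, the records have no limit point in $(0,b]$.

**The global event.** Consider the first avalanche with reach beyond $b$. All earlier ones have reach at most $o(1)$, and thus vanishing length. Its trigger tends to 0, by the first step and because $H(X)>0$ for all $X>0$. By (17) it starts from the profile $U$. Hence $W(r)-q(r-x)\to\Phi(r)$, locally uniformly by monotonicity of $W$. As it does not stop before $b$, its length has the stated limit. ∎

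### A.2 End of the proof of Theorem 2

**Coordinates.** Let $U\ge0$ have maximum $d<\infty$ and $F(0)\ge q$. The hazard rate of $Y=U+E$ is $\eta=1-\bar F/\bar H$. Define $y(s)$ by $\bar H(y(s))=e^{-s}$, so that $m=y(m_0)$, and set
$$\psi(s)=y(s)-s=\int_0^{y(s)}\bar F/\bar H. \tag{19}$$
This function increases from 0 and is constant once $y(s)\ge d$. Let $\|Y-\tilde Y\|$ be the oscillation (supremum minus infimum) of $\psi-\tilde\psi$.

With $\phi(s)=e^{-s}+\epsilon s$, equation (6) becomes
$$\Phi(y(s))/\theta=1-\phi(s)-\int_0^s(\epsilon+pe^{-t}/\theta)\,d\psi(t).$$
Let $J$ be this integral taken up to infinity. Then
$$1-\phi(s)-J\le\Phi(y(s))/\theta\le1-\phi(s), \tag{20}$$
with equality on the left when $y(s)\ge d$. Integration by parts gives $|J-\tilde J|\le(q/\theta)\|Y-\tilde Y\|$.

For $\lambda\ge m_0$, let $\mathcal T_\lambda Y=\theta(Y\wedge y(\lambda)-m)_++E$. When $\ell=y(\lambda)\ge d$, this is the return map. Cutting at fixed quantiles does not increase the oscillation. Neither does adding $E$, because convolution preserves the stochastic inequalities $\tilde U+c_1\le U\le\tilde U+c_2$. Hence
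$$\|\mathcal T_\lambda Y-\mathcal T_\lambda\tilde Y\|\le\theta\,\|Y-\tilde Y\|. \tag{21}$$

**Uniqueness.** A cycle, or a solution of (10) with its constraints, is a fixed point of some $\mathcal T_\lambda$ with $\phi(\lambda)+J=1$ and $\phi'(\lambda)\ge0$. By (21) this fixed point is $\lim_n\mathcal T_\lambda^nE$. By [9] it becomes more dispersed as $\lambda$ grows, so $J$ is nondecreasing in $\lambda$. Since $\phi$ is strictly increasing where $\phi'\ge0$, there is at most one such $\lambda$.

**An invariant class.** Assume now that $\alpha\equiv k_0/(k_1+k_2)\le1/100$. The definitions give
$$q=(1+\alpha)p,\qquad \theta\epsilon=\alpha p,\qquad \epsilon(\bar q+\alpha)=\alpha q,\qquad \alpha\le q.$$
We have $\epsilon<1/2$: if $\bar q\le0.1$ use $\epsilon<q/m_0$, and otherwise use $\epsilon\le\alpha/\bar q$. Set $\lambda_-=m_0+p^{-1}\ln_+\frac{5\bar q}{2\epsilon}$. For $\lambda\ge\lambda_-$,
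$$e^{-\lambda}\le\bar q\,e^{-p(\lambda-m_0)}\le2\epsilon/5. \tag{22}$$

Let $\mathcal C$ be the class of laws such that

- (i) $\bar F\le\bar q\,\bar H^{1/\theta}$, or equivalently $\eta\ge\eta_*(s)\equiv1-\bar qe^{-ps/\theta}$;
- (ii) $J\le\bar q(\ell_0-m_0)$;
- (iii) $\Phi>0$ on $(0,d]$.

It contains the flat state. Below, a subscript 1 refers to the image under $\mathcal T_\lambda$.

**Step 1: $\mathcal T_\lambda$ preserves (i).** On $[0,d_1)$, put $a=-\ln\bar F_1$ and $b=-\ln\bar H_1\le a$. By (i), $a'\ge\eta_*(a)/\theta\ge\eta_*(b)/\theta$. Also $b'=1-e^{b-a}$, which is at most $\eta_*(b)$ wherever $D=a-m_0-b/\theta\le0$. So $D$ starts at 0 and cannot become negative.

**Step 2: (i) and (ii) imply $\phi(\lambda_-)+J<1$.** By (i), $\psi'\le\sum_{k\ge1}\bar q^ke^{-kps/\theta}$. Therefore
$$J\le\alpha\ln\frac1q+\bar q\sum_{k\ge0}\frac{p\,\bar q^k}{1+kp}\le\alpha\ln\frac1q+\frac{\bar q(2+\bar q)}{2+2\bar q}, \tag{23}$$
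where we used $p/(1+kp)\le q/(1+kq)\le q(1+\bar q^k)/2$.

If $\bar q\le2\epsilon/5$, then $\lambda_-=m_0$ and $\phi'>\bar q$ on $[m_0,\ell_0]$. So (ii) gives $\phi(m_0)+J<\phi(\ell_0)=1$.

Otherwise $\epsilon^2<\frac52\bar q\epsilon\le\frac52\alpha(1-\epsilon)$, so $\epsilon<0.15$. Using (22), (23), $\epsilon/p=\epsilon+\alpha$ and $\bar q/\epsilon\le1/(\alpha q)$,
$$\phi(\lambda_-)+J\le\epsilon\Big(\frac25+\ln\frac5{2\epsilon}\Big)+\alpha\ln\frac5{2\alpha q^2}+\frac{\bar q(2+\bar q)}{2+2\bar q}.$$
For $q\ge1/2$, the three terms are at most 0.49, 0.07 and 0.42. For $q<1/2$ we have $\epsilon\le\alpha\le q$, and they are at most 0.06, 0.15 and 0.75. Both sums are below 1.

**Step 3: (i) and (ii) imply (5), and $\Phi(y(s))>0$ for $0<s\le\lambda_-$.** By (6) and (i),
$$\Phi'(y(s))\ge\theta e^{-s}(1-\chi(s)),\qquad \chi(s)=(1-\epsilon)e^{-ps/\theta}+\epsilon e^s.$$
There is an $s_*>0$ with $\chi(s_*)<1$ and $\phi(s_*)+J<1$:

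- If $\theta\le1/2$, take $s_*=-\ln(2\epsilon)$. Then $\chi(s_*)\le2\epsilon(1-\epsilon)+1/2<1$. Also $\phi(s_*)<\phi(\ln\frac5{2\epsilon})\le\phi(\lambda_-)$, because $2-\ln2<\frac25+\ln\frac52$.
- If $\theta>1/2$, take $s_*=2$. Here $\epsilon=\alpha p/\theta\le0.01$, so $\chi(2)-1\le(0.07-0.8)p/\theta<0$. By (23), $\phi(2)+J\le0.16+0.05+0.75<1$.

Since $\chi$ is convex and $\chi(0)=1$, the function $\Phi(y(s))$ increases up to $s_*$, and $\Phi(X)\ge cX^2$ near 0. The two sides of (5) differ by $\Phi(X)-O(X^3)$, so (5) holds. Between $s_*$ and $\lambda_-$, positivity follows from (20), Step 2 and the convexity of $\phi$.

For a law in $\mathcal C$, it follows from (iii) and (20) that $\Phi$ has a single positive zero $\ell=y(\lambda)>d$. It changes sign there, and $\lambda_-<\lambda\le\ell_0$. Lemma 1 therefore applies.

**Step 4: the return map preserves $\mathcal C$.** Property (i) is Step 1. For (ii), equation (19) and $\eta\ge q$ give $J_1\le(q/\theta)\bar qd_1\le\bar q(\ell_0-m_0)$.

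For (iii), suppose that $\Phi_1$ has its first positive zero at $u\le d_1$. Set $v=m+u/\theta\le\ell$, so that $F_1(u^-)=H(v)$. Equation (6) then gives
$$\Phi_1'(u^-)+\Phi_1(u)=\theta\,[\Phi(v)-\Phi(m)]+p\,[H(v)-q].$$
The left side is at most 0. On the right, $\Phi(v)\ge0$, and $\Phi(m)\le\theta(q-\epsilon m_0)$ by (20). Step 3 and (i), applied to the image, give $\bar H(v)\le\bar qe^{-\lambda_-}$. So the right side, divided by $\theta p$, is at least
$$(1-\epsilon)(q-\alpha-e^{-\lambda_-})+\alpha(m_0-q)\ge(1-\epsilon)\big(q-\alpha+\tfrac12\alpha q^2-e^{-\lambda_-}\big).$$
If $q\ge1/4$, then $e^{-\lambda_-}<1/5<q-\alpha$. If $q<1/4$, then $2\epsilon/(5\bar q)<q$ and $1/p>4$, so $e^{-\lambda_-}\le q^4<q^3/2\le q-\alpha+\alpha q^2/2$. In both cases the right side is positive, a contradiction.

**Step 5: contraction.** Take $Y,\tilde Y\in\mathcal C$ with $\lambda\le\tilde\lambda$. We have $\phi(\lambda)+J=\phi(\tilde\lambda)+\tilde J=1$, and $\phi'\ge3\epsilon/5$ by (22). Hence
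$$\tilde\lambda-\lambda\le\frac{5q}{3\epsilon\theta}\,\|Y-\tilde Y\|.$$
Raising the cut from $\lambda$ to $\tilde\lambda$ extends the integral (19) for the image of $Y$ over a length $\theta(\tilde\lambda-\lambda)$. On that stretch, (i) and (22) give $\bar F_1/\bar H_1\le\bar q^\theta\bar F_1^{\,p}\le\bar q^\theta e^{-p\lambda}\le2\epsilon/5$. With (21),
$$\|\mathcal T_\lambda Y-\mathcal T_{\tilde\lambda}\tilde Y\|\le(\theta+2q/3)\,\|Y-\tilde Y\|\le(1-p/4)\,\|Y-\tilde Y\|.$$

Along the orbit of the flat state, $\psi$ and $\lambda$ therefore converge geometrically, and so do $\mathbb EY$, $m$ and $\ell$. The limit is fixed by $\mathcal T_\lambda$, satisfies (i) and (ii), and has $\Phi\ge0$ on $[0,\ell]$ with $\Phi(\ell)=0$. The argument of Step 4 gives (iii), so the limit is a cycle. ∎

## References

1. E. A. Jagla, F. P. Landes and A. Rosso, Phys. Rev. Lett. **112**, 174301 (2014).
2. F. P. Landes, *Viscoelastic Interfaces Driven in Disordered Media and Applications to Friction*, Ph.D. thesis, arXiv:1508.03548.
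3. F. P. Landes, A. Rosso and E. A. Jagla, Phys. Rev. E **92**, 012407 (2015).
4. F. V. Pereyra Aponte and E. A. Jagla, *Global Oscillations in Depinning Models with Aging*, arXiv:2604.13222.
5. A. Rezzouk and A. Rosso, *Velocity weakening and stick-slip in mean-field depinning with stress overshoots*, arXiv:2611.19863.
6. S. Papanikolaou et al., Nature **490**, 517 (2012).
7. P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).
8. D. Sornette, J. Phys. I France **2**, 2089 (1992).
9. T. Lewis and J. W. Thompson, J. Appl. Probab. **18**, 76 (1981); C. A. J. Klaassen, Adv. Appl. Probab. **17**, 905 (1985), Theorem 1.1.
10. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer (2003).
11. D. P. Gaver and P. A. W. Lewis, Adv. Appl. Probab. **12**, 727 (1980).
12. J. Bertoin, P. Biane and M. Yor, Progr. Probab. **58**, 45 (2004).
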